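\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}

\begin{document}

\begin{center}
{\Large\bf Hidden $R$-symmetry and the low-energy effective action\\[2mm]
of theories with sixteen supercharges at arbitrary rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
We find all on-shell four-derivative functionals that are invariant under supersymmetry and hidden $R$-symmetry, for any number of abelian $4D$, $\cN=4$ or $5D$, $\cN=2$ vector multiplets or $6D$, $\cN=(2,0)$ tensor multiplets. We give a necessary and sufficient condition for a potential to have an $R$-invariant hypermultiplet completion, together with a formula for that completion. Beyond rank one the symmetries do not fix the action. In particular, non-logarithmic $4D$ potentials, which were thought to be forbidden, can be completed from rank three on. We then prove that an invariant which is regular away from the root walls, and obeys either a growth bound or a positivity bound near them, is a sum of rank-one actions over the roots, up to a constant $F^4$ coupling. In six dimensions this gives the complete four-derivative tensor-branch action in $\cN=(1,0)$ superspace.
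\end{abstract}

\section{Introduction}

On the moduli space of a theory with sixteen supercharges the two-derivative action is free, and interactions begin with four derivatives. These terms describe the leading velocity-dependent forces between branes. They are conveniently written in a superspace with eight manifest supercharges \cite{HSS}. There each massless multiplet splits into a vector (or tensor) multiplet and a hypermultiplet, and part of the supersymmetry and of the $R$-symmetry becomes hidden.

For $4D$, $\cN=4$ super Yang--Mills (SYM) theory with gauge group $SU(2)$, the vector multiplet part is the one-loop exact potential $\ln W\ln\bar W$ \cite{DS}. Its hypermultiplet completion was derived from hidden supersymmetry in \cite{BI}, and the $5D$ analog in \cite{BIS}. Buchbinder, Ivanov and Ivanovskiy \cite{BII} realized the hidden $R$-symmetry on harmonic superfields and recovered both $SU(2)$ actions from it, order by order in the hypermultiplet. They expected other gauge groups to bring nothing new, and proposed the $6D$, $\cN=(2,0)$ tensor multiplet as an open problem.

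Higher rank does raise a new question. Scale and $U(1)_R$ invariance allow any function of the ratios $W^A/W^B$, with a coupling-dependent coefficient, to be added to the one-loop sum over roots \cite{LvU,DG}. Dine and Gray \cite{DG} suggested that the full $SU(4)$ might remove this freedom. In \cite{BI} a function of one ratio was shown to have no $\cN=4$ completion, and it was concluded that non-logarithmic potentials are absent. In components, Sethi and Stern \cite{SS} used harmonicity to fix the scaling, and hence the loop order, of the eight-fermion terms of matrix quantum mechanics at any rank. Maxfield and Sethi \cite{MS} carried that analysis over to four and six dimensions, where scaling does not separate loop orders. The four-derivative terms have also been identified with half-BPS operators \cite{DHHK} and constrained by on-shell supervertices and by superconformal representation theory \cite{LSWY,CDY,CDI}, with applications mainly to rank one.

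In this paper we solve the problem at any rank $r$, in four, five and six dimensions together, with no ansatz for the form of the action. The results are as follows.
\begin{itemize}
\item We characterize the potentials that have an $R$-invariant completion. The completion is unique and is given by the single formula (\ref{series}), which contains both actions of \cite{BII}.
\item The question of \cite{DG} has a negative answer, and the no-go result of \cite{BI} does not extend to general functions of ratios. A nontrivial function of ratios with an $SU(4)$-invariant $\cN=4$ completion exists precisely for $r\geq3$. An example is (\ref{counter}).
\item Uniqueness is restored by a weak condition on the singularities. Under this condition the action is the sum over roots (\ref{roots}), for every gauge algebra. The condition cannot be dropped.
\item We give the hidden $USp(4)$ transformations of $6D$ tensor multiplets and the complete $\cN=(2,0)$ four-derivative action in $\cN=(1,0)$ superspace.
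\end{itemize}

The starting point is a classification of supersymmetric invariants by their $F^4$ coupling. In four and six dimensions it agrees with what one expects from \cite{CDI}. We prove it directly, in a way that also covers five dimensions. The use of null $R$-symmetry vectors, supervertices and soft scalars is taken from the literature on half-BPS couplings \cite{DHHK,LSWY,CDY}. The link between the $F^4$ term and the Wess--Zumino term, which we also use, is known from \cite{TZ,Int,BS}. As in \cite{BI,BII}, effective actions are considered on the free mass shell, which is appropriate for the leading correction to a free action.

\section{Abelian multiplets with sixteen supercharges}

In this section we treat the three theories together. The space-time dimension is $d=4,5,6$, and the number of scalars in one multiplet is $N=6,5,5$, respectively.

\subsection{On-shell superfields}

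In the superspace with sixteen odd coordinates $\Theta$, a set of $r$ free multiplets is described by real superfields obeying \cite{Soh,HST}
\begin{equation}
\cD_\alpha\phi^{AI}=\gamma^I\psi^A_\alpha ,\qquad A=1,\dots,r,\quad I=1,\dots,N.
\label{constr}
\end{equation}
Here $\gamma^I$ are the $SO(N)$ Dirac matrices, and the $SO(N)$ spinor index of $\cD_\alpha$ and $\psi_\alpha$ is suppressed. For $d=4$ the Lorentz index $\alpha$ is undotted or dotted, according to the $SO(6)$ chirality.

We split $I=(m,\mu)$, with $m=1,\dots,4$ and $\mu=5,\dots,N$. The projectors $\frac12(1\pm\gamma^1\gamma^2\gamma^3\gamma^4)$ split $\Theta=(\theta,\theta')$, $\cD=(D,D')$ and $\psi=(\psi_+,\psi_-)$, with $\{D,D'\}=0$. The matrices $\gamma^m$ exchange the two halves, while $\gamma^\mu$ preserve them. Setting $\theta'=0$, we obtain the superspace with eight manifest supercharges, whose measure we denote by $dz=d^dx\,d^8\theta$. In it,
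\begin{equation}
q^{Am}=\phi^{Am},\qquad w^{A\mu}=\phi^{A\mu}
\end{equation}
are the hypermultiplets and the vector (or tensor) multiplet strengths. On shell the harmonic superfield of \cite{HSS} is $q^{+a}=q^{ia}u^+_i$, so no harmonic integrals will be needed.

The unprimed half of (\ref{constr}) expresses the fermions through these superfields,
\begin{equation}
\psi_+=\frac1{N-4}\,\gamma^\mu Dw^\mu,\qquad \psi_-=\frac14\,\gamma^mDq^m .
\label{psi}
\end{equation}
The primed half gives the hidden supersymmetry $\delta\phi=\epsilon'D'\phi$, where
\begin{equation}
D'q^m=\gamma^m\psi_+,\qquad D'w^\mu=\gamma^\mu\psi_- .
\label{hidden}
\end{equation}
We write $\p_{AI}=\p/\p\phi^{AI}$ and use a dot for the contraction of $SO(N)$ or $SO(4)$ vector indices. We also put
\begin{equation}
\Delta_{AB}=\p_{A\mu}\p_{B\mu},\qquad \mathcal E=\phi^{AI}\p_{AI}.
\end{equation}

\subsection{$R$-symmetry transformations}

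For antisymmetric $\Lambda^{IJ}$ the matrix $S=\frac14\Lambda^{IJ}\gamma^I\gamma^J$ satisfies $[S,\gamma^I]=-\Lambda^{IJ}\gamma^J$. Hence (\ref{constr}) is preserved by
\begin{equation}
\delta\phi^I=\Lambda^{IJ}\phi^J+\Theta S\,\p_\Theta\phi^I .
\label{linear}
\end{equation}
The subgroup $SO(4)\times SO(N-4)$ preserves the surface $\theta'=0$ and stays manifest. For the remaining parameters $\Lambda^{m\mu}=\lambda^{m\mu}$, the operator $\Theta S\p_\Theta$ reduces on this surface to $\theta SD'$. Using (\ref{hidden}), we find
\begin{equation}
\begin{split}
&\delta q^m=\lambda^{m\mu}w^\mu+\tfrac12\,\theta^\alpha\hat\lambda\gamma^m\psi_{+\alpha},\\
&\delta w^\mu=-\lambda^{m\mu}q^m+\tfrac12\,\theta^\alpha\hat\lambda\gamma^\mu\psi_{-\alpha},
\qquad \hat\lambda=\lambda^{n\nu}\gamma^n\gamma^\nu ,
\end{split}
\label{R}
\end{equation}
with $\psi_\pm$ taken from (\ref{psi}). For $d=4,5$ this is the on-shell symmetry of \cite{BII} in vector notation.

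Since (\ref{R}) is a restriction of (\ref{linear}), its algebra needs no separate calculation. It closes on $so(N)$, and its commutator with the manifest supersymmetry is the hidden one. A manifestly supersymmetric functional invariant under (\ref{R}) is therefore invariant under $so(N)$ and under all sixteen supercharges. We call such a functional \emph{$R$-invariant}.

\subsection{Four-derivative invariants}

We assign weight $0$ to scalars, $\frac12$ to fermions, and $1$ to field strengths and derivatives. A four-derivative functional $\Gamma$ is the integral of a Lorentz scalar of weight four whose coefficients are smooth functions of the scalars. The density need only be defined locally on the moduli space, so Wess--Zumino terms are included.

We expand $\Gamma$ about a constant vacuum $\phi$ and evaluate the term of order $n$ on $n$ complex free plane waves with zero total momentum. This gives the $n$-point vertex, to which total derivatives and terms containing the free equations of motion do not contribute. Two functionals are identified if their vertices with $n\geq4$ agree in every vacuum.\footnote{Vertices with fewer legs vanish at this order. Their momenta can be rotated into four dimensions, where the weight of a nonzero vertex is the modulus of its total helicity and so is at most three.} We call $\Gamma$ an \emph{invariant} if its vertices are annihilated by the sixteen supercharges.

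For fixed labels $A_1,\dots,A_n$, a vertex of an invariant lies in the space $\cS_n$ of local, Lorentz-invariant, supersymmetric $n$-linear forms of weight four. No permutation symmetry is imposed in $\cS_n$. Putting a constant scalar on one leg amounts to differentiating with respect to the vacuum.

There is a simple supply of invariants. Let $y\in\mathbb C^N$ satisfy $y\cdot y=0$ and $y_\mu y_\mu\neq0$, and put $\Phi^A=y\cdot\phi^A$. From (\ref{constr}) we have $(y\cdot\gamma)\cD\Phi^A=0$. One half of this equation reads
\begin{equation}
D'\Phi^A=-(y_m\gamma^m)^{-1}(y_\mu\gamma^\mu)\,D\Phi^A .
\end{equation}
The hidden supersymmetry variation of any holomorphic function $f(\Phi^A)$ is thus a total spinor derivative, and $\int dz\,f(\Phi^A)$ is an invariant. Let $V_n(y)\in\cS_n$ be the vertex of
\begin{equation}
(y_\mu y_\mu)^{-2}\int dz\;\Phi^1\Phi^2\cdots\Phi^n .
\label{Vn}
\end{equation}
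It is symmetric under permutations of the legs. With a constant scalar $a^I$ on one leg it becomes $(y\cdot a)V_{n-1}(y)$.

Three properties of vertices are proved in the Appendix.
\begin{enumerate}
\item[(i)] The vertex $V_4=V_4(y)$ is nonzero, does not depend on $y$, and spans $\cS_4$.
\item[(ii)] An element of $\cS_n$ is zero if it vanishes whenever the legs $5,\dots,n$ are constant scalars.
\item[(iii)] For $d=4$, the parity-odd part of the five-scalar component of $V_5(y)$ equals $\kappa\,\varepsilon(p_1,p_2,p_3,p_4)\,\varepsilon_{I_1\dots I_5J}\,y_J$, with a constant $\kappa\neq0$.
\end{enumerate}
By (i) and Bose symmetry, the four-point vertex of an invariant is $K_{ABCD}(\phi)V_4$, with $K$ totally symmetric. This tensor is the coefficient of the $F^4$ term.

\medskip\noindent
{\bf Statement 1.} {\it An invariant is determined by $K$, and $K$ satisfies
\begin{equation}
\p_{EI}K_{ABCD}=\p_{AI}K_{EBCD},\qquad \p_E\cdot\p_F\,K_{ABCD}=0 .
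\label{Keq}
\end{equation}
Conversely, every totally symmetric solution of (\ref{Keq}) comes, near any vacuum, from an invariant $\int dz\,\cL(\phi)$, where}
\begin{equation}
\p_{AI}\p_{BJ}\cL=\p_{AJ}\p_{BI}\cL,\qquad \p_A\cdot\p_B\,\cL=0,
\label{Leq}
\end{equation}
\begin{equation}
K_{ABCD}=\Delta_{AB}\Delta_{CD}\cL .
\label{KL}
\end{equation}

The first equations in (\ref{Leq}) are the ultrahyperbolic equations of John \cite{John}. For $r=1$ they are empty, and $\cL$ is just a harmonic function on $\mathbb R^N$.

To prove the statement, note that an $n$-point vertex with $n-4$ constant scalars equals $\p^{n-4}K\,V_4$. By (ii), $K$ therefore determines all vertices.

For $n=5$, a constant scalar on the last leg defines a map $\cS_5\to\mathbb C^N$ which sends $V_5(y)$ to $y$. It is injective by (ii), and the admissible $y$ span $\mathbb C^N$. Hence it is an isomorphism, $V_5(y)$ extends linearly to all $y$, and every element of $\cS_5$ is permutation symmetric. The five-point vertex of $\Gamma$ is then $V_5(\p_EK_{ABCD})$. Its Bose symmetry is the first equation in (\ref{Keq}). As a consequence, $\p_{EI}\p_{FJ}K_{ABCD}$ is symmetric in all six labels $A,\dots,F$, and so also in $I,J$.

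For the second equation, first take $d=4$. In a parity-odd scalar term all four derivatives are contracted with the $\varepsilon$-tensor. Such a term is the pull-back of a four-form $\omega$ on the moduli space, and its five-point vertex is proportional to $\varepsilon(p_1,p_2,p_3,p_4)\,d\omega$. Restrict $\omega$ to a slice $\phi^A+h^Ax$, with $h\in\mathbb R^r$ fixed and $x\in\mathbb R^6$, and put $K(h)=K_{ABCD}h^Ah^Bh^Ch^D$. By (iii), $d\omega$ is a nonzero constant times $*\,dK(h)$ on this slice. The identity $d^2\omega=0$ then gives $h^Eh^F\p_E\cdot\p_FK(h)=0$, and the symmetry in six labels yields the required equation. For $d=5,6$ we apply this argument to the dimensional reduction of $\Gamma$. That is a $4D$ invariant with the same $K$, independent of the sixth scalar.

We turn to the converse. Solutions of (\ref{Keq}) and (\ref{Leq}) are harmonic, hence real-analytic. Equations (\ref{Leq}) say that each derivative of $\cL$ at a point $\phi_0$ is symmetric in the labels $A$, and symmetric and traceless in the indices $I$. Under the substitution $\p_{AI}\to\xi_Ay_I$, the derivatives of order $p$ thus define a linear form $\ell$ on polynomials $P(\xi,y)$ of bidegree $(p,p)$, taken modulo $y\cdot y$.

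A polynomial that vanishes for all admissible $y$ is a multiple of $y\cdot y$. So $\ell$ is a combination of evaluations at admissible points. In other words, each homogeneous part of $\cL$ is a finite sum of powers $[\xi_A\,y\cdot(\phi^A-\phi_0^A)]^p$. Each such power gives an invariant, and satisfies (\ref{KL}) by (\ref{Vn}). Since $\phi_0$ is arbitrary, the same holds for $\cL$.

In the same way, a solution $K$ defines a linear form $k$ on polynomials of bidegree $(p+4,p)$ modulo $y\cdot y$. Equation (\ref{KL}) becomes
\begin{equation}
\ell\big((y_\mu y_\mu)^2P\big)=k(P).
\end{equation}
To define such an $\ell$ on a given polynomial, first reduce it modulo $y\cdot y$ until it is at most linear in $y_1$. Then divide by $(y_\mu y_\mu)^2$, viewed as a monic polynomial in $y_5$, drop the remainder, and apply $k$ to the quotient. These operations enlarge the sum of the moduli of the coefficients at most exponentially in $p$. The Cauchy estimates for $K$ therefore make the Taylor series of $\cL$ converge near $\phi_0$. This completes the proof.

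\subsection{Hypermultiplet completion}

The one-dimensional space $\cS_4$ is an $so(N)$ singlet. So the $R$-variation of an invariant is the invariant whose $F^4$ coupling is the rotated function $K$. By Statement~1, an invariant is $R$-invariant if and only if
\begin{equation}
M_{IJ}\equiv(\phi^{AI}\p_{AJ}-\phi^{AJ}\p_{AI})K=0 ,
\end{equation}
where the labels of $K$ are suppressed. For any solution of (\ref{Keq}), the tensor $M_{IJ}$ is again a solution, and differentiation gives
\begin{equation}
\p_{BI}M_{IJ}=\p_{BJ}\,(\mathcal E+N-2)K,\qquad \p_{B[L}M_{IJ]}=0 .
\label{div}
\end{equation}
Thus $R$-invariance implies
\begin{equation}
(\mathcal E+N-2)K={\rm const}.
\label{hom}
\end{equation}
Up to a constant, $K$ is homogeneous of degree $2-N$. This is the counterpart of the scaling law found for eight-fermion terms in \cite{SS}.

Now let $\cH(w)$ be a real-analytic potential. By its \emph{completion} we mean an $R$-invariant four-derivative functional, defined near a vacuum with $q=0$, which reduces to $\int dz\,\cH$ when the hypermultiplets vanish.

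\medskip\noindent
{\bf Statement 2.} {\it A completion exists if and only if $\cH$ can be chosen, without changing $\int dz\,\cH$, so that
\begin{equation}
\p_{A\mu}\p_{B\nu}\cH=\p_{A\nu}\p_{B\mu}\cH
\label{Heq}
\end{equation}
and so that $K^0_{ABCD}=\Delta_{AB}\Delta_{CD}\cH$ is $SO(N-4)$ invariant and obeys (\ref{hom}). The completion is then unique and equals $\int dz\,\cL$, with}
\begin{equation}
\cL=\sum_{k=0}^\infty\frac1{k!\,(k+1)!}\Big(-\frac14\,q^A\cdot q^B\,\Delta_{AB}\Big)^k\cH(w).
\label{series}
\end{equation}

For necessity, write the completion as in Statement~1 and take $\cH=\cL|_{q=0}$. Then (\ref{Heq}) is part of (\ref{Leq}), and $K^0=K|_{q=0}$ has the stated properties.

For uniqueness, consider the $q$-derivatives of $K$ at $q=0$. They are symmetric invariant tensors of $SO(4)$. They therefore vanish in odd order, and in even order they are fixed by their full traces. By (\ref{Keq}) these traces are derivatives of $K^0$, which is determined by $\int dz\,\cH$.

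It remains to prove sufficiency. The series (\ref{series}) converges for small $q$ by the Cauchy estimates. By (\ref{Heq}), the Taylor polynomials of $\cH$ are sums of polynomials of the form $f(\xi_At_\mu w^{A\mu})$. For such a term, (\ref{series}) is the average of
\begin{equation}
f\big(\xi_At_\mu w^{A\mu}+i\sqrt{t_\mu t_\mu}\;\xi_A\,n\cdot q^A\big)
\end{equation}
over unit vectors $n\in S^3$. This follows from
\begin{equation}
\frac{\langle(n\cdot a)^{2k}\rangle}{(2k)!}=\frac{(a\cdot a)^k}{4^k\,k!\,(k+1)!}\,.
\end{equation}
The vector $y=(i\sqrt{t_\mu t_\mu}\,n,\,t)$ is null, so $\cL$ obeys (\ref{Leq}) and defines an invariant.

Its coupling $K$ is the series (\ref{series}) applied to $K^0$. Hence $M_{mn}=M_{\mu\nu}=0$ and (\ref{hom}) holds. Equations (\ref{div}) now give
\begin{equation}
\p_{Bm}M_{m\mu}=0,\qquad \p_{Bn}M_{m\mu}=\p_{Bm}M_{n\mu}.
\end{equation}
So at $q=0$ the tensor $\p_{B_1n_1}\cdots\p_{B_kn_k}M_{m\mu}$ is symmetric and traceless in $n_1,\dots,n_k,m$. It is also $SO(4)$ invariant, and must therefore vanish. By analyticity $M_{m\mu}=0$, as required.

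The proof shows that (\ref{Heq}) alone is enough for hidden supersymmetry. For example, for $d=4$, $r=1$ and $\cH=(w^\mu w^\mu)^3$, the series (\ref{series}) has sixteen supersymmetries and all the manifest $R$-symmetries, but it violates (\ref{hom}). Hidden $R$-symmetry is thus strictly stronger than hidden supersymmetry, although the two are described as interchangeable in \cite{BII}.

\subsection{Effective action}

We now pass to the whole moduli space $\mathbb R^{rN}$ of a theory with a simple gauge algebra of rank $r$. For each positive root $\beta$ we put $\phi_\beta=\beta_A\phi^A\in\mathbb R^N$. The \emph{wall} $\phi_\beta=0$ has codimension $N$. We call a point of a wall \emph{simple} if it lies on no other wall.

\medskip\noindent
{\bf Statement 3.} {\it Let $\Gamma$ be a real $R$-invariant four-derivative functional whose coupling $K$ is smooth away from the walls. Suppose that near each simple point of each wall at least one of the following holds:
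\begin{enumerate}
\item[(a)] $|\phi_\beta|^{N-1}K\to0$ as $\phi_\beta\to0$;
\item[(b)] $K(h)\geq0$ for all real $h$, or $K(h)\le 0$ for all real $h$.
\end{enumerate}
Then there are constants $c_\beta$ and $C_{ABCD}$ such that}
\begin{equation}
K_{ABCD}=C_{ABCD}+\sum_{\beta>0}c_\beta K^\beta_{ABCD},\qquad
K^\beta_{ABCD}=\frac{\beta_A\beta_B\beta_C\beta_D}{|\phi_\beta|^{N-2}} .
\label{roots}
\end{equation}

Nothing is assumed at points where several walls meet. Condition (a) is a weak form of decoupling. Near a simple point the light fields are those of a rank-one theory and $r-1$ free multiplets, and the rank-one coupling grows only as $|\phi_\beta|^{2-N}$. Condition (b) is the usual dispersive bound on forward scattering \cite{Adams}.

The proof begins near a simple point. We choose a basis in which $x=\phi^1=\phi_\beta$, and denote the other fields $\phi^a$, $a\geq2$, collectively by $\zeta$. By (\ref{Keq}), at fixed $\zeta$ the tensor $K$ is harmonic in $x$ on a punctured ball. In case (a) we use its expansion in spherical harmonics. In case (b) we apply B\^ocher's theorem \cite{ABR} to $\pm K(h)$: a nonnegative harmonic function on a punctured ball in $\mathbb R^N$, $N\geq3$, is a multiple of $|x|^{2-N}$ plus a function harmonic on the whole ball. The functions $K(h)$ span the components of $K$, so in both cases
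\begin{equation}
K_{ABCD}=c_{ABCD}(\zeta)\,|x|^{2-N}+K^{\rm reg}_{ABCD}(x,\zeta).
\end{equation}
The residue $c$ is a flux through a fixed sphere, and $K^{\rm reg}$ is a Poisson integral over that sphere. Both are therefore smooth in all their arguments.

We substitute this into $\p_{aI}K_{1BCD}=\p_{1I}K_{aBCD}$. Modulo smooth terms,
\begin{equation}
|x|^{2-N}\,\p_{aI}c_{1BCD}=(2-N)\,|x|^{-N}x^I\,c_{aBCD}.
\end{equation}
The two sides have different orders at $x=0$, so each vanishes. Only $c_{1111}$ survives, and it is locally constant. The simple points of a wall form a connected set, since the other walls cut it in codimension $N$. So the singular part is $c_\beta K^\beta$ along the whole wall.

Each $K^\beta$ solves (\ref{Keq}). The difference $K'=K-\sum c_\beta K^\beta$ is thus a smooth solution outside the union $\Sigma$ of the pairwise intersections of walls, which has codimension $2N$.

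Next we extend $K'$ across $\Sigma$. Choose $h$ with $\beta_Ah^A\neq0$ for all roots. Every slice $\phi+hx$, $x\in\mathbb R^N$, meets each wall in exactly one point. Given $\phi_0\in\Sigma$, we can therefore find a radius $\rho$ for which the sphere $|x|=\rho$ in the slice through $\phi_0$ misses all walls. The average
\begin{equation}
\tilde K(\phi)=\big\langle K'(\phi+hx)\big\rangle_{|x|=\rho}
\end{equation}
is smooth for $\phi$ near $\phi_0$. The points whose slices meet $\Sigma$ form a finite union of subspaces of codimension at least $N$. For all other points $K'$ is harmonic on the whole slice, and the mean value property gives $\tilde K=K'$. By continuity, $\tilde K$ is a smooth extension of $K'$.

Finally, by (\ref{hom}), $K'$ is a constant plus a homogeneous function of degree $2-N<0$. Being smooth at the origin, it is constant. This proves (\ref{roots}).

The term $C_{ABCD}$ is absent if $K$ decays at large generic expectation values. For $d=4,6$ it is also excluded by scale invariance. Weyl invariance makes $c_\beta$ depend only on the length of $\beta$. By Statement~1 the entire four-derivative action is then fixed up to one constant for a simply laced algebra, and up to two otherwise.

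Some condition at the walls is indispensable for $r\geq2$. Indeed, $K^\beta$ is an $R$-invariant solution for every covector $\beta$, so its derivatives with respect to $\beta$ are solutions too. A first derivative in a direction not parallel to $\beta$ grows as $|\phi_\beta|^{1-N}$, which shows that the exponent in (a) is optimal. Weyl symmetry does not replace the condition. In an orthonormal basis the tensor
\begin{equation}
\sum_{\beta>0}\frac{\p^2K^\beta}{\p\beta_E\,\p\beta_E}
\label{multipole}
\end{equation}
is $R$-invariant, Weyl invariant, homogeneous of degree $2-N$ and smooth away from the walls. It grows as $|\phi_\beta|^{-N}$, and so is not of the form (\ref{roots}).

\section{$4D$, $\cN=4$ SYM theory}

In this section we use the chiral strengths $W^A=w^{A5}+iw^{A6}$ and write $\p_A=\p/\p W^A$, $\bar\p_A=\p/\p\bar W^A$. Condition (\ref{Heq}) becomes
\begin{equation}
\p_A\bar\p_B\cH=\p_B\bar\p_A\cH ,
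\label{John4}
\end{equation}
and on its solutions $\Delta_{AB}=4\p_A\bar\p_B$.

\subsection{Effective action}

For $r=1$ and $\cH=\ln W\ln\bar W$ we have $(\p\bar\p)^k\cH=[(k-1)!]^2/(W\bar W)^k$ for $k\ge1$. Thus $K^0=16/|W|^4$, and $R$-invariance gives $K=16/|\phi|^4$. The series (\ref{series}) is
\begin{equation}
\cL_4(W,\bar W,q)=\ln W\ln\bar W+\sum_{k=1}^\infty\frac1{k^2(k+1)}\Big(-\frac{q\cdot q}{W\bar W}\Big)^k .
\end{equation}
With $q\cdot q=2q^{+a}q^-_a$, this is the Lagrangian of \cite{BI,BII}. By Statement~3, every scale-invariant action satisfying its hypotheses is
\begin{equation}
\Gamma=\frac1{16}\sum_{\beta>0}c_\beta\int d^4x\,d^8\theta\;\cL_4(W_\beta,\bar W_\beta,q_\beta).
\label{G4}
\end{equation}
No perturbation theory has been used, so this holds at any value of the coupling.

Suppose further that the residue at each wall is that of the $SU(2)$ theory living there. By \cite{DS} this residue does not depend on the coupling, and for $N=6$ the tensor $K^\beta$ is unchanged by rescaling $\beta$. All $c_\beta$ then take the same one-loop value, and the four-derivative action is one-loop exact for every gauge group.

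\subsection{Non-logarithmic potentials}

Let $\cH$ depend only on the ratios $W^A/W^B$ and their conjugates, as in \cite{LvU,DG}. Its $F^2\bar F^2$ coupling is proportional to $\p_A\p_B\bar\p_C\bar\p_D\cH$, which must be totally symmetric in any $\cN=4$ invariant. By homogeneity,
\begin{equation}
W^A\bar W^C\,\p_A\p_B\bar\p_C\bar\p_D\cH=\p_B\bar\p_D\cH .
\end{equation}
So (\ref{John4}) is necessary for $\cH$ itself. The other conditions of Statement~2 hold automatically, and (\ref{John4}) is therefore also sufficient.

For a function of the single ratio $t=W^2/W^1$, condition (\ref{John4}) reads $(t-\bar t)\cH_{t\bar t}=0$. Then $\cH$ is a sum of chiral and antichiral terms, and its integral vanishes. This is the obstruction found in \cite{BI}, and it settles the case $r=2$.

For $r\geq3$ the situation changes. In an orthonormal basis put
\begin{equation}
u=W^A\bar W^A,\qquad v=W^AW^A,\qquad s=\sqrt{u^2-v\bar v},
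\end{equation}
and consider, in the region $s\neq0$, $v\neq0$, the potential
\begin{equation}
\cH_*={\rm arccosh}\,\frac{W^A\bar W^A}{|W^BW^B|}=\ln(u+s)-\frac12\ln(v\bar v).
\label{counter}
\end{equation}
It is real, Weyl invariant, and depends only on ratios. For any function of $u,v,\bar v$,
\begin{equation}
(\p_A\bar\p_B-\p_B\bar\p_A)\cH=(\cH_{uu}-4\cH_{v\bar v})\,(\bar W^AW^B-W^A\bar W^B).
\end{equation}
For (\ref{counter}) we have $\cH_{*u}=1/s$ and $v\cH_{*v}=-u/(2s)$. It follows that
\begin{equation}
\cH_{*uu}=-\frac u{s^3}=4\cH_{*v\bar v},
\end{equation}
so (\ref{John4}) holds.

To see that the functional is nonzero, take a point with $W^r=0$ and $s,v\neq0$. Such points exist for $r\geq3$. There
\begin{equation}
\p_r^2\bar\p_r^2\,\cH_*=2\cH_{*uu}+4\cH_{*v\bar v}=-\frac{3u}{s^3}\neq0 .
\label{nonzero}
\end{equation}
Hence (\ref{series}) turns $\cH_*$ into a nontrivial functional with $\cN=4$ supersymmetry and full $SU(4)$ $R$-symmetry. This happens already for the gauge group $SU(4)$. Since $\cH_*$ is strictly invariant under scale and $U(1)_R$ transformations, the argument of \cite{DS} would allow it an arbitrary coupling-dependent coefficient.

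What excludes this term is its singularity. By (\ref{nonzero}) and $O(r)$ invariance, its $F^4$ coupling diverges as ${\rm Re}\,W$ and ${\rm Im}\,W$ become parallel. Generic vacua of this kind lie on no wall.

\section{$5D$, $\cN=2$ SYM theory and $6D$, $\cN=(2,0)$ theory}

In this section $N=5$, and each multiplet has a single real strength $w$. For $d=6$ it is the superfield of the $\cN=(1,0)$ tensor multiplet \cite{HST}.

\subsection{$R$-symmetry transformations}

We take $\gamma^5={\rm diag}(1,-1)$, and let $\gamma^m$ have off-diagonal blocks $\sigma^m_{ia}$ and $\bar\sigma^{m\,ai}$. Here $i$ and $a$ are doublet indices of $SU(2)_R$ and $SU(2)_{\rm PG}$, and $\sigma^m_{ia}\bar\sigma^{m\,bj}=2\delta_i^j\delta_a^b$. With $q_{ia}=\sigma^m_{ia}q^m$ and $\lambda_{ia}=\sigma^m_{ia}\lambda^{m5}$, the transformations (\ref{R}) become
\begin{equation}
\delta q_{ia}=\lambda_{ia}\,w-\lambda_{ja}\,\theta^{\alpha j}D_{\alpha i}w,\qquad
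\delta w=-\Big(1-\frac12\,\theta^{\alpha i}D_{\alpha i}\Big)\lambda\cdot q .
\label{R6}
\end{equation}
For $d=6$ they extend the manifest $SU(2)_R\times SU(2)_{\rm PG}$ to the $USp(4)$ of $\cN=(2,0)$ supersymmetry. This is the on-shell form of the hidden symmetry anticipated in \cite{BII}.

\subsection{Effective action}

Condition (\ref{Heq}) is now empty, and $K^0$ is the fourth derivative of $\cH$. Statement~2 shows that \emph{every} analytic potential homogeneous of degree one has a completion, which is nontrivial unless $\cH$ is linear. For $r\geq2$ the symmetries thus leave an arbitrary function of $r-1$ variables.

For $r=1$, condition (\ref{hom}) selects $\cH=w\ln w$, up to normalization and a quartic polynomial. For $w>0$ the series (\ref{series}) sums to
\begin{equation}
\cL_5(w,q)=w\ln\frac{w+X}2+\frac w2+\frac{w^2}{3(w+X)}-\frac23X,\qquad X=\sqrt{w^2+q\cdot q}\,.
\label{L5}
\end{equation}
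Indeed, this $SO(4)$-invariant function equals $w\ln w$ at $q=0$, and it satisfies
\begin{equation}
\p_w^2\cL_5=-\p_{q^m}\p_{q^m}\cL_5=\frac2{w+X},\qquad K=\p_w^4\cL_5=\frac2{X^3}\,.
\end{equation}
The singularity of (\ref{L5}) on the half-line $q=0$, $w<0$ is spurious. There one uses $\cL_5(-w,q)$, which has the same $K$ and so defines the same functional. For $d=5$, (\ref{L5}) is the Lagrangian of \cite{BIS,BII}.

Statement~3 removes the arbitrary function. Under its hypotheses, and with $K$ decaying at infinity, the action is
\begin{equation}
\Gamma=\frac12\sum_{\beta>0}c_\beta\int d^dx\,d^8\theta\;\cL_5(w_\beta,q_\beta),\qquad d=5,6 .
\label{G6}
\end{equation}
The algebras of the $\cN=(2,0)$ theories are simply laced, so for $d=6$ all $c_\beta$ are equal. The four-derivative term of a tensor multiplet is known to be a full $\cN=(1,0)$ superspace integral \cite{CDI6}. Equation (\ref{G6}) gives its complete $\cN=(2,0)$ extension at a generic point of the tensor branch, with all fields included and with one overall constant.

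\section{Summary}

We have classified the $R$-invariant four-derivative functionals of any number of $4D$, $\cN=4$ and $5D$, $\cN=2$ vector multiplets and $6D$, $\cN=(2,0)$ tensor multiplets. Each is determined by its $F^4$ coupling, and is locally the superspace integral of a solution of the linear system (\ref{Leq}). The order-by-order construction of hypermultiplet completions is replaced by the criterion of Statement~2 and the formula (\ref{series}).

At rank one, hidden $R$-symmetry fixes a decaying action up to a factor. At higher rank it does not, as the examples (\ref{multipole}) and (\ref{counter}) show. The sum over roots follows once the coupling is regular away from the walls and obeys condition (a) or (b) near them. These conditions are physical assumptions about the quantum theory, which we have not derived from a microscopic action. All results are on shell and at four-derivative order. At higher orders the corrections to the transformations (\ref{hidden}) and (\ref{R}) have to be included.

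\appendix
\section{Appendix}

Here we prove properties (i)--(iii) of Section 2.3.

\subsection{Four-point vertices}

Let $\mathcal X_n$, $n\geq4$, be the variety of $n$ complex null momenta with zero sum. We first check that it is irreducible. The open part where a given product $p_k\cdot p_l$ is nonzero is fibered, with irreducible quadrics as fibers, over an open subset of a product of $n-2$ cones. These parts are thus irreducible, and they overlap. The remaining locus, where all products vanish, has dimension at most $2n-1$, $2n+1$, $3n$ for $d=4,5,6$. It contains no component, because every component has dimension at least $n(d-1)-d$.

Let $\mathcal Y\subset\mathcal X_4$ be the connected open set where the momenta are nonzero and not all proportional. The tangent space to the cone at $p_k$ is $p_k^\perp$, so the total momentum has surjective differential at the points of $\mathcal Y$. In particular, $\mathcal Y$ is a manifold. We need the following bound.

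\medskip\noindent
{\it Let $U$ be a nonzero supersymmetric form on four plane waves, holomorphic on $\mathcal Y$ and homogeneous of weight $\nu$. Then $\nu\geq4$. Lorentz invariance is not assumed.}
\medskip

The form is nonzero at some generic point, where the momenta span a nondegenerate three-dimensional space. We restrict it to a nondegenerate four-dimensional subspace containing them, where the multiplet becomes the $\cN=4$ one. We use the standard on-shell superspace \cite{EH}, with
\begin{equation}
p_k=\lambda_k\tilde\lambda_k,\qquad Q=\sum_k\lambda_k\eta_k,\qquad \bar Q=\sum_k\tilde\lambda_k\frac{\p}{\p\eta_k}.
\end{equation}
Let $\mathcal Z$ be the manifold of pairs of $2\times4$ matrices $\lambda,\tilde\lambda$ of rank two with $\lambda\tilde\lambda^T=0$. On $\mathcal Z$, the $Q$'s multiply by eight of the sixteen odd variables and the $\bar Q$'s differentiate with respect to the other eight. Therefore
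\begin{equation}
U=\delta^8(Q)\,g(\lambda,\tilde\lambda),
\label{delta}
\end{equation}
where $g$ has degree $2\nu-8$ under a common rescaling of $\lambda$ and $\tilde\lambda$. Since $\delta^8(Q)$ has no zeros on $\mathcal Z$, the function $g$ is holomorphic wherever no $\lambda_k$ or $\tilde\lambda_k$ vanishes. Holomorphic functions on a manifold extend across analytic sets of codimension two, so $g$ is holomorphic on all of $\mathcal Z$.

At any point of $\mathcal Z$ we can choose dual bases $e_j$, $e^j$ of $\mathbb C^4$ such that $\lambda$ has rows $e_1,e_2$ and $\tilde\lambda$ has rows $e^3,e^4$. This point belongs to the linear family
\begin{equation}
\lambda=\begin{pmatrix}z_1e_1+z_2e_3\\ z_3e_2+z_4e_4\end{pmatrix},\qquad
\tilde\lambda=\begin{pmatrix}z_1e^3-z_2e^1\\ z_3e^4-z_4e^2\end{pmatrix},\qquad z\in\mathbb C^4 .
\end{equation}
The family lies in $\mathcal Z$ unless $z_1=z_2=0$ or $z_3=z_4=0$. These exceptions again have codimension two, so $g$ extends to an entire homogeneous function of $z$. Such a function vanishes if its degree is negative, which proves the bound.

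We can now prove (i). By Lorentz invariance, an element of $\cS_4$ is determined by its restriction to four dimensions. By (\ref{delta}), it is then determined by its $FF\bar F\bar F$ component. At weight four this component is a constant times $\langle12\rangle^2[34]^2$, so $\dim\cS_4\leq1$.

To evaluate this component for $V_4(y)$, set $q=0$. Then $\Phi=aW+b\bar W$ with $4ab=y_\mu y_\mu$. The self-dual field strength $F$ enters only $W$, and $\bar F$ only $\bar W$. The component is therefore that of $\frac1{16}\int dz\,W^1W^2\bar W^3\bar W^4$, which is nonzero and independent of $y$.

\subsection{Soft limits}

To prove (ii), take $V\in\cS_n$ and fix nonzero null momenta $p_5,\dots,p_n$. Let $T_\epsilon$ act on a plane wave by multiplying its momentum by $\epsilon^2$, and its scalar, fermion and field strength amplitudes by $1$, $\epsilon$ and $\epsilon^2$. It maps solutions to solutions, and every supercharge obeys
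\begin{equation}
Q\,T_\epsilon=\epsilon\,T_\epsilon\,Q .
\label{soft}
\end{equation}
We apply $T_\epsilon$ to the legs $5,\dots,n$. At $\epsilon=0$ only constant scalars remain on them.

Near any point of $\mathcal Y$, the implicit function theorem lets us adjust $p_1,\dots,p_4$ holomorphically in $\epsilon$ so that the total momentum stays zero. We continue their polarizations holomorphically as well. Then $V$ is a holomorphic function of $\epsilon$ and of the point of $\mathcal Y$.

Suppose that this function is not identically zero. Let $\epsilon^kU$ be its leading term, with $k$ minimal over all polarizations. A different adjustment changes the arguments of $U$ only by $O(\epsilon)$, and so leaves $U$ unchanged. Since $\mathcal Y$ is connected, $k$ is the same everywhere and $U$ is holomorphic on all of $\mathcal Y$.

By (\ref{soft}), the legs $5,\dots,n$ enter the supersymmetry Ward identity only at order $\epsilon^{k+1}$. So, for fixed waves on these legs, $U$ is a supersymmetric form on the first four. Its weight is $4-k/2$, and the bound of Section A.1 forces $k=0$. But for $k=0$ the form $U$ is the value of $V$ on constant scalars, which vanishes by hypothesis. This is a contradiction.

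Hence $V$ vanishes whenever $p_5,\dots,p_n$ are small and $p_1,\dots,p_4$ are near a given point of $\mathcal Y$. These configurations form an open subset of the irreducible variety $\mathcal X_n$, so $V=0$.

\subsection{The Wess--Zumino vertex}

It remains to prove (iii). As shown in Section 2.3, properties (i) and (ii) imply that $y\mapsto V_5(y)$ is an $so(6)$-covariant linear map. The parity-odd five-scalar component has the form $\varepsilon(p_1,p_2,p_3,p_4)\,T_{I_1\dots I_5}(y)$. The first factor is odd under every transposition of the five legs, so $T$ is totally antisymmetric. Covariance then gives $T_{I_1\dots I_5}=\kappa\,\varepsilon_{I_1\dots I_5J}\,y_J$.

To see that $\kappa\neq0$, take $\Phi=\phi^1+i\phi^5$, where the superscripts are now $SO(6)$ indices, and keep only the scalar fields. The standard consequence $[\cD_\alpha,\bar\cD_{\dot\alpha}]\phi^I\propto\gamma^{IJ}\p_{\alpha\dot\alpha}\phi^J$ of (\ref{constr}) gives
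\begin{equation}
\Phi=\varphi+\theta^{\alpha i}\bar\theta^{\dot\alpha j}\,\p_{\alpha\dot\alpha}\chi_{ij}+\dots,\qquad
\chi\propto\sum_{n=2}^4\gamma^{1n}\phi^n+i\gamma^{56}\phi^6 .
\end{equation}
On the doublet of manifest supercharges, $\gamma^{1n}$ act as multiples of the three Pauli matrices and $\gamma^{56}$ as a multiple of the identity. So $\varphi$ and the four $\chi_{ij}$ are five independent combinations of the scalars. The omitted terms contain at least two derivatives of a single field and cannot contribute to a term with the $\varepsilon$-tensor.

The relevant part of $\int d^8\theta\,\Phi^5$ is thus a nonzero multiple of $\varphi\det(\p_{\alpha\dot\alpha}\chi_{ij})$. For $2\times2$ blocks,
\begin{equation}
\det\begin{pmatrix}A&B\\C&D\end{pmatrix}=\det A\det D+\det B\det C-{\rm tr}\,(\tilde AB\tilde DC),
\end{equation}
where the tilde denotes the adjugate matrix. The last term is a trace of four space-time $\sigma$-matrices. Its parity-odd part gives a nonzero multiple of
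\begin{equation}
\omega=\varphi\;d\chi_{11}\wedge d\chi_{12}\wedge d\chi_{22}\wedge d\chi_{21}.
\end{equation}
Since $d\omega\neq0$, we conclude that $\kappa\neq0$.

\end{document}
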